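\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{An exact criterion for correlated dynamics in non-gaussian conductance fluctuations at the metal-insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which conductance fluctuations (noise) can be produced by independent two-level fluctuators when the measured voltage $V$ is an arbitrary function of their states. Log-normal jumps and a scale-invariant power-law second spectrum, which are taken as evidence of glassy dynamics at the metal-insulator transition (MIT), can be produced in this way. The odd part of the record, $D(t)=V(t)-V(-t)$, is nevertheless constrained. For any weighting of the time origins by the value of $V(0)$, the correlation coefficient of $D(s)$ and $D(t)$ cannot exceed $\sqrt{s/t}$, where $0<s<t$. A pair of fluctuators with coupling $U$ breaks this bound when $U>k_BT\ln3$. We also obtain a necessary and sufficient condition for a noise to be reproducible by independent fluctuators. It gives a second sharp inequality, which a trap model violates at long times throughout its glass phase.
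\end{abstract}
\maketitle

Slow conductance fluctuations are among the few probes of electron dynamics near the metal-insulator transition (MIT). Kar, Raychaudhuri and Ghosh~\cite{kar} found that the noise in Si:P(B) grows by orders of magnitude as the doping falls through its critical value. At the same time the probability distribution function (PDF) of the voltage jumps turns log-normal. The second spectrum, which is the spectrum of the fluctuating noise power, varies as $f_2^{-p}$ with $p$ rising from about $0.5$ to $1.5$. They concluded that the dynamics is correlated, and suggested glassy freezing. Glassy freezing has also been inferred from the noise of Si inversion layers~\cite{bogdan,jaro}. There the second spectrum of a band at frequency $f$ depends only on $f_2/f$, which is the standard signature of hierarchical kinetics~\cite{weissman}. The second spectrum is still in use as a test for correlations~\cite{kamal}.

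This reasoning has a known gap. The conductance of a disordered sample is a nonlinear function of its fluctuators, and redistribution of the current can color the second spectrum even when they switch independently~\cite{seidler}. A finite bias can do the same~\cite{orly}. For signals with a few levels one can compare the fits of specified models~\cite{albrecht}. However, we know of no test that excludes independent fluctuators when their number and their effect on the conductance are unknown, as they are at the MIT. In this paper we derive such a test, and find exactly when one exists. The work is theoretical and uses no measured or simulated data. The main results are:

\begin{enumerate}
\item Independent fluctuators can give, all at once, a $1/f$ spectrum, a log-normal PDF of jumps, and a scale-invariant second spectrum with any exponent $0<p<2$, $p\neq1$.

\item Every signal produced by independent fluctuators obeys a sharp inequality with no adjustable constant, Eq.~(\ref{main}). Coupled fluctuators can violate it in a fourth-order statistic, the same order as the second spectrum.

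\item A noise can be imitated by independent fluctuators if and only if an explicit family of linear equations has non-negative solutions. One consequence is a sharp limit on aging, Eq.~(\ref{aging}), which a trap model violates at every $T<T_g$.
\end{enumerate}

The system to be tested for is the usual collection of two-level fluctuators~\cite{DH,weissman}, without the usual assumption that their signals add. There are $N$ independent Markov variables $X_j(t)\in\{0,1\}$ in equilibrium, with arbitrary occupation probabilities and relaxation rates $\lambda_j$. Over an interval $t$, fluctuator $j$ is left alone with probability $e^{-\lambda_jt}$ and is otherwise redrawn from its equilibrium distribution. The measured voltage is
\begin{equation}
V(t)=F\big(X_1(t),\dots,X_N(t)\big),\label{null}
\end{equation}
where $N$ and the function $F$ are arbitrary. Equation~(\ref{null}) thus allows for quantum interference, percolation and current redistribution of any strength. It includes, as a limit, any gaussian background whose spectrum is a superposition of Lorentzians. If $V$ has this form, so does every function of $V$. Brackets denote stationary averages, which equal time averages over a long record. The dynamics obeys detailed balance, as every two-state Markov process does.

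We first show that Eq.~(\ref{null}) reproduces the accepted signatures. We use the mechanism of Refs.~\cite{seidler,orly}, in which slow fluctuators set the amplitude with which a faster one is seen, and repeat it in every octave:
\begin{equation}
V(t)=\sum_{|k|\le K}A_k(t)\,\sigma_k(t),\qquad A_k=A_*e^{h_k}.\label{mimic}
\end{equation}
Here $\sigma_k=\pm1$ is a symmetric fluctuator of rate $\lambda_k=2^k\lambda_0$, and $h_k$ is gaussian with zero mean and covariance $c(\eta\lambda_k|t|)$, where $\eta\ll1$. All of these are independent. We choose
\begin{equation}
c(\theta)=c_0(1+\theta)^{p-1}\quad(0<p<1),\qquad
c(\theta)=c_0\exp(-\theta^{p-1})\quad(1<p<2).
\end{equation}
Both are mixtures of decaying exponentials, so each $h_k$ is a limit of sums of independent fluctuators. The jumps of $V$ have magnitude $2A_k$, and $A_k$ is independent of the switching times. Their PDF is therefore exactly log-normal, with a width fixed by $c_0$. The noise magnitude is fixed separately by $A_*$.

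To obtain the spectra, filter the signal as $V_f(t)=\int_0^1\phi(u)V(t+u/f)\,du$, where $\phi$ is bounded and has zero mean. The power of $\sigma_k$ in this band is
\begin{equation}
W_k=\int_0^1\!\!\int_0^1\phi(u)\phi(u')e^{-\lambda_k|u-u'|/f}\,du\,du'
\le \mathrm{const}\times\min(\lambda_k/f,\,f/\lambda_k).
\end{equation}
Let $\eta\to0$ at fixed $\eta t$. The amplitudes are then constant within each filter window, and the $\sigma_k$ in the windows at $0$ and $t$ are independent. For given amplitudes the mean of $V_f^2$ is $\sum_kW_kA_k^2$. Hence $\langle V_f^2\rangle=\langle A_k^2\rangle\sum_kW_k$, and the normalized covariance of the band power is
\begin{equation}
C_2(t;f)=\frac{\langle V_f^2(0)V_f^2(t)\rangle}{\langle V_f^2\rangle^2}-1
=\frac{\sum_kW_k^2\,\big[e^{4c(\eta\lambda_kt)}-1\big]}{\big(\sum_kW_k\big)^2}.\label{c2}
\end{equation}
Its Fourier transform is the second spectrum $S^{(2)}(f_2;f)$, apart from a white background that is negligible in this limit. For $K\to\infty$ the change $(f,t)\to(2f,t/2)$ only relabels $k$. Every octave thus carries the same power, which is $1/f$ noise, and $fS^{(2)}$ is the same function of $f_2/f$ in every octave.

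For $p<1$ the ratio $[e^{4c(\theta)}-1]/\theta^{p-1}$ is bounded and tends to $4c_0$ as $\theta\to\infty$. For $p>1$ the ratio $[e^{4c_0}-e^{4c(\theta)}]/\theta^{p-1}$ is bounded and tends to $4c_0e^{4c_0}$ as $\theta\to0$. Since $\sum_kW_k^2\lambda_k^{p-1}$ converges, these limits may be taken term by term. So $C_2\propto t^{p-1}$ at long times in the first case, and $C_2(0^+)-C_2(t)\propto t^{p-1}$ at short times in the second. Expanding $e^{4c}$ shows that $C_2$ is itself a mixture of exponentials. By Karamata's Tauberian theorem~\cite{feller}, the weight of rates below $\lambda$ (first case, $\lambda\to0$) or above $\lambda$ (second case, $\lambda\to\infty$) varies as $\lambda^{1-p}$. Summing the Lorentzians gives $S^{(2)}\propto f_2^{-p}$, for $f_2\ll\eta f$ and $f_2\gg\eta f$ respectively. We do not propose Eq.~(\ref{mimic}) as a model of Si:P(B). It shows that these signatures, scale invariance included, do not by themselves exclude independent fluctuators.

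A statistic that can exclude them is obtained by comparing the record after an instant with the record before it. Choose any weight $\psi(V)\ge0$ and define
\begin{equation}
D(t)=V(t)-V(-t),\qquad Q(s,t)=\big\langle\psi(V(0))\,D(s)D(t)\big\rangle .
\end{equation}
\emph{Every signal of the form (\ref{null}) satisfies, for all $\psi\ge0$ and $0<s<t$,}
\begin{equation}
Q(s,t)^2\le\frac{s}{t}\,Q(s,s)\,Q(t,t),\label{main}
\end{equation}
\emph{and the factor $s/t$ cannot be lowered.} In other words, the weighted correlation coefficient $\rho=Q(s,t)/\sqrt{Q(s,s)Q(t,t)}$ is at most $\sqrt{s/t}$.

To prove this, fix the full configuration $X(0)=x$. By the Markov property and detailed balance, the future and the reversed past are two independent runs started from $x$. A single record thus supplies the two ``clones'' used in theories of aging~\cite{clones}, although $x$ is never observed. It follows that
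\begin{equation}
\langle D(s)D(t)\rangle_x=2\,\mathrm{Cov}_x[V(s),V(t)],\label{clone}
\end{equation}
including the case $s=t$.

Now let $I_j(t)$ equal $1$ if $X_j(t)\ne x_j$ and $0$ otherwise. Dropping the index, its mean is $q(t)=a(1-e^{-\lambda t})$, where $a$ is the equilibrium probability of the other state. Also $\mathrm{Cov}_x[I(s),I(t)]=e^{-\lambda(t-s)}q(s)[1-q(s)]$. From $1-q(t)=1-a+ae^{-\lambda t}$ we have $1-q(t)\ge e^{-\lambda(t-s)}[1-q(s)]$. The correlation coefficient $r$ of $I(s)$ and $I(t)$ therefore obeys
\begin{equation}
r^2=e^{-2\lambda(t-s)}\frac{q(s)[1-q(s)]}{q(t)[1-q(t)]}
\le e^{-\lambda(t-s)}\frac{q(s)}{q(t)}
=\frac{e^{\lambda s}-1}{e^{\lambda t}-1}\le\frac st,\label{single}
\end{equation}
where the last step uses the convexity of the exponential.

Let $\xi_j(t)$ be $I_j(t)$ shifted and scaled to zero mean and unit variance. The products $\prod_{j\in B}\xi_j(t)$, with $B$ running over all sets of fluctuators, form an orthonormal basis for functions of $X(t)$. Let $\alpha_B$ and $\beta_B$ be the coefficients of $V(s)$ and $V(t)$ in the bases at $s$ and $t$. Independence, Eq.~(\ref{single}) and the Cauchy-Schwarz inequality give
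\begin{equation}
\big|\mathrm{Cov}_x[V(s),V(t)]\big|
=\Big|\sum_{B\ne\emptyset}\alpha_B\beta_B\prod_{j\in B}r_j\Big|
\le\sqrt{\frac st\,\mathrm{Var}_xV(s)\,\mathrm{Var}_xV(t)}.\label{tensor}
\end{equation}
Multiply by $\psi(F(x))$ and average over $x$. A second use of Cauchy-Schwarz, together with Eq.~(\ref{clone}), proves Eq.~(\ref{main}). For one symmetric fluctuator and $\psi=1$ we have $\rho^2=(e^{2\lambda s}-1)/(e^{2\lambda t}-1)$. This tends to $s/t$ as $\lambda\to0$, so the bound is sharp.

The step (\ref{tensor}) is the known tensorization of maximal correlation~\cite{wits}, and the same square-root law is known for sums of independent random variables~\cite{dks}. The added point is that time reversal turns it into a relation between measurable averages. The weight is essential here. For $\psi=1$, $Q$ depends only on the first spectrum, and any superposition of Lorentzians can be matched by independent fluctuators.

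Interactions can break the bound with only two fluctuators. Let a pair have energy $U$ when $X_1=X_2$ and zero otherwise, as for two repelling sites at half filling. Each downhill flip has rate $\Gamma$ and each uphill flip has rate $b\Gamma$, where $b=e^{-U/k_BT}$. Take the linear signal $V=X_1-X_2$ and the weight $\psi=1-V^2$. This weight selects $V(0)=0$ and makes $Q$ a fourth-order statistic. The signal goes from $0$ to each of $\pm1$ at rate $\Gamma$, and returns at rate $2b\Gamma$. Starting from $V(0)=0$, its mean is zero and
\begin{equation}
\langle V^2(s)\rangle=\frac{1-e^{-2(1+b)\Gamma s}}{1+b},\qquad
\langle V(s)V(t)\rangle=e^{-2b\Gamma(t-s)}\langle V^2(s)\rangle .
\end{equation}
Equation~(\ref{clone}) uses only the Markov property and detailed balance, so it still applies and gives
\begin{equation}
\rho^2=e^{(1-3b)\Gamma(t-s)}\,\frac{\sinh[(1+b)\Gamma s]}{\sinh[(1+b)\Gamma t]}.\label{pair}
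\end{equation}
The ratio of the hyperbolic sines is below $s/t$, with a relative difference of order $(\Gamma t)^2$ at short times. Thus $\rho^2$ exceeds $s/t$ for some $s<t$ if and only if $b<1/3$, that is, $U>k_BT\ln3$. At $4.2$~K this threshold is $0.4$~meV. The violation can be large. For $U=5k_BT$, $\Gamma s=1$ and $\Gamma t=10$, Eq.~(\ref{pair}) gives $\rho^2\approx0.68$ against a bound of $0.1$. The pair chooses one of two valleys quickly and then keeps its choice for a long time. Equation~(\ref{main}) says that no function of independent fluctuators can do this.

A real instrument does not sample instantaneously, and we next bound the resulting error. Let the digitized output $Y(t)$, scaled so that $|Y|\le1$, be any functional of the signal in a window of width $w$ centered on $t$. It may contain added noise that is independent between disjoint windows. For example, $Y$ may be the band power from which the second spectrum is computed. We compare $Y$ with an ideal record, in which each sample is drawn independently from the distribution of $Y(t)$ given $X(t)$. The ideal record obeys Eq.~(\ref{main}), because its extra randomness can be supplied by very fast fluctuators. \emph{If $u=\min(s,t-s)>w$, each of the three $Q$'s differs between the two records by at most}
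\begin{equation}
16\,\delta\,\langle\psi^2\rangle^{1/2},\qquad \delta=\sqrt{\frac{w}{2e(u-w)}},\label{window}
\end{equation}
where $e=2.718\ldots$. This bound does not depend on $N$, $F$ or the rates.

Each $Q$ is a signed sum of four averages of products over at most three windows, whose centers are at least $u$ apart. One factor is $\psi$ and the others are bounded by $1$. We replace the factors by their ideal versions one at a time. Call the current factor $Z$, and let $X_-,X_c,X_+$ be the configurations at the start, center and end of its window. Let $g_-(X_-)$ and $g_+(X_+)$ be the conditional means of the earlier and the later factors. Write $P_t$ for the evolution operator, which is self-adjoint with eigenvalues of the form $e^{-\lambda t}$. The replacement changes
\[
\langle g_-(X_-)\,Z\,g_+(X_+)\rangle\quad\text{into}\quad
\langle (P_{w/2}g_-)(X_c)\,Z\,(P_{w/2}g_+)(X_c)\rangle .
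\]
The next window begins at least $u-w$ later. Hence $g_+=P_{u-w}g$, where the rms norm $\|g\|$ is at most that of the product of the later factors. Then
\begin{equation}
\big\|g_+(X_+)-(P_{w/2}g_+)(X_c)\big\|^2=\langle g_+(1-P_w)g_+\rangle
\le\max_{\lambda\ge0}\big[\lambda w\,e^{-2\lambda(u-w)}\big]\,\|g\|^2=\delta^2\|g\|^2,
\end{equation}
and likewise for $g_-$. By Cauchy-Schwarz, each side of a window that faces another window contributes an error of at most $\delta\langle\psi^2\rangle^{1/2}$. There are at most four such sides in each average, which proves (\ref{window}).

A noise that passes Eq.~(\ref{main}) may still fail some other test, so we now find the complete condition. Let $V(t)$ be any stationary signal with finitely many values, such that the probability of $V(t)\ne V(0)$ vanishes as $t\to0$. Call it \emph{imitable} if some sequence of signals of the form (\ref{null}), taking the same values, has joint distributions that converge to those of $V$ at every finite set of times. For an imitable noise, no test based on finitely many samples can reject Eq.~(\ref{null}) with a probability above its own false-alarm level. By a \emph{crossing} of the cube $\{0,1\}^m$ we mean a path of $m$ edges from any corner to the opposite one.

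\emph{The signal $V$ is imitable if and only if, for every $s>0$ and every integer $m\ge1$, there is a random assignment $\Phi$ of values to the corners of $\{0,1\}^m$ such that the values along each crossing have the distribution of $V(0),V(s),\dots,V(ms)$.}

To see that the condition is necessary, start from Eq.~(\ref{null}). For fluctuator $j$, mark each of the $m$ directions independently with probability $1-e^{-\lambda_js}$. Put two corners in the same class if they agree in all marked coordinates. Give each class an independent state drawn from the equilibrium distribution of $X_j$. A crossing uses each direction once. A step in an unmarked direction leaves the state alone. A step in a marked direction enters a class not visited before, and so redraws the state. Along every crossing the state therefore evolves exactly as $X_j$ sampled at intervals $s$. Doing this independently for all $j$ and applying $F$ at each corner gives $\Phi$. The distributions of $\Phi$ lie in a compact simplex and the condition on them is closed, so it also holds for limits of such signals.

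To see that it is sufficient, take $m$ symmetric fluctuators that each flip at rate $1/(ms)$. Their joint state is a corner $y(t)$, and we let the signal be $\Phi(y(t))$. The assignment $\Phi$ is selected by further fluctuators. List the possible assignments, give each except the last a suitably biased fluctuator, and use the first one whose fluctuator is up (or the last, if none is). Their rates can be made so low that they switch during $[0,\Theta]$ with negligible probability. The resulting signal has the form (\ref{null}).

The number $J(t)$ of flips of $y$ is a Poisson process of rate $1/s$, and the direction of each flip is uniformly random. The probability that some direction is used twice in $[0,\Theta]$ is at most
\begin{equation}
\frac{\langle J(\Theta)[J(\Theta)-1]\rangle}{2m}=\frac{\Theta^2}{2ms^2}.\label{repeat}
\end{equation}
Otherwise $y$ follows the beginning of a crossing. Up to an error (\ref{repeat}) in probability, $\Phi(y(t))$ is thus distributed as the process $V(sJ(t))$, with $J$ independent of $V$. Since $sJ(t)$ has mean $t$ and variance $st$, the probability that $V(sJ(t))\ne V(t)$ vanishes as $s\to0$. Taking $s\to0$ and $\Theta\to\infty$ with $m\gg\Theta^2/s^2$ completes the proof.

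For given $s$ and $m$ the condition is a finite set of linear equations for the probabilities of the assignments. Suppose that they have no non-negative solution. Farkas' lemma then supplies one function for each crossing, such that their sum is non-negative on every assignment while the sum of their averages over the record is negative. Thus every noise that is not imitable violates a linear inequality that can be checked on a finite cube. The logic is that of Bell inequalities and of the complete hierarchies of causal inference~\cite{inflation}. Signals read along a random walk on a cube have been studied in the different context of scenery reconstruction~\cite{gross}.

The equations grow rapidly with $m$, but useful inequalities can be read directly from the cube. Let $\Pi(t_1,t_2)$ be the probability that $V(t_1)=V(t_2)$ when the time origins are weighted by $\psi(V(0))/\langle\psi\rangle$. \emph{Every imitable signal satisfies, for all $s>0$ and integers $m\ge2$,}
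\begin{equation}
\Pi(s,ms)\le\frac1m+\frac{m-1}{2}\,\Pi(-s,s).\label{aging}
\end{equation}
To prove it, fix a corner as the origin. Suppose that $\ell$ of its $m$ neighbors carry the same value as the opposite corner. For every integer $\ell$ we have $\ell\le1+\ell(\ell-1)/2$, and $\ell(\ell-1)/2$ is at most the number of pairs of neighbors with equal values. Multiply by $\psi$ at the origin and average. The origin, a neighbor and the opposite corner lie on a crossing at times $0,s,ms$. The origin and two neighbors lie on a crossing at relative times $0,-s,s$. Hence $m\Pi(s,ms)\le1+\tfrac12m(m-1)\Pi(-s,s)$, which is Eq.~(\ref{aging}).

The term $1/m$ cannot be lowered. Take $N$ identical symmetric fluctuators and let $V$ be the largest $j$ with $X_j=1$, or $0$ if there is none. Let $\psi$ select $V=0$, and let $\lambda ms\to0$ with $N\lambda s\to\infty$. The fluctuator that determines $V(ms)$ has then flipped once, at a uniformly distributed time. So $\Pi(s,ms)\to1/m$, while $\Pi(-s,s)\to0$.

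Equation~(\ref{aging}) is a limit on aging. When the two clones rarely agree, a level occupied at age $s$ is found again at age $ms$ with a probability of at most about $1/m$. We compare this with the trap model of a glass~\cite{bouchaud}, keeping the top of the landscape as a visible state with $V=0$. From there the system falls at a fixed rate into one of $M$ traps chosen at random, and it later returns by activation. The trap depths are exponentially distributed with mean $k_BT_g$. The probability that a stay lasts longer than $t$ then falls as $t^{-\mu}$, where $\mu=T/T_g$. Each trap is given one of $L$ nonzero signal levels at random. For finite $M$ this is a stationary process with detailed balance. Let $\psi$ select $V=0$, and let $M\to\infty$ at fixed times, so that the returns to the top form a renewal process.

For $\mu<1$ the mean stay is infinite, and the probability of being at the top vanishes as $s\to\infty$. Hence $\Pi(-s,s)\to1/L$. By the Dynkin-Lamperti theorem~\cite{feller}, the probability of no renewal between $s$ and $ms$ tends to
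\begin{equation}
\frac{\sin\pi\mu}{\pi}\int_0^{1/m}v^{\mu-1}(1-v)^{-\mu}\,dv\ \ge\ \frac{\sin\pi\mu}{\pi\mu}\,m^{-\mu}.
\end{equation}
This is a lower bound on the limit of $\Pi(s,ms)$. For large $m$ it exceeds $2/m$, whereas for $L\ge m^2$ the limit of the right side of Eq.~(\ref{aging}) is below $3/(2m)$. The inequality is therefore violated, for large but finite $s$ and $M$, at every $T<T_g$. For $T>T_g$ the mean stay is finite, and $V(-s)$, $V(s)$ and $V(ms)$ become independent and identically distributed as $s\to\infty$. Both $\Pi$'s then have the same limit, and Eq.~(\ref{aging}) holds for any such common value. The long-time violation thus sets in at the glass transition of the model.

These results give a definite procedure for the question raised by Ref.~\cite{kar}. One takes a stationary record, chooses $\psi$ to favor short-lived levels lying between long-lived ones, and evaluates Eq.~(\ref{main}) or (\ref{aging}). The bias must be low enough to leave the switching rates unchanged, since otherwise it couples the fluctuators itself~\cite{orly}. A violation beyond the statistical error and the window error excludes independent two-level fluctuators, whatever the pattern of current flow. An independent background of Lorentzian noise sources can hide a violation but cannot create one.

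The conclusion has limits. A violation does not distinguish a coupled pair from a single defect with three or more wells, and it does not by itself establish a thermodynamic glass. A signal that is the sum of very many small independent clusters tends to a gaussian, and so becomes imitable, even if each cluster is strongly coupled inside. The test is therefore suited to strongly non-gaussian noise, such as that of Si:P(B) at and just below the critical doping. Whether those samples violate the inequalities can be decided only from their time series.

\end{document}
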